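\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Br}{{\rm Br}}
\newcommand{\GeV}{~{\rm GeV}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Maximum rates of lepton flavor violating $Z$ and Higgs decays in the scotogenic model}\\[10mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how large the lepton flavor violating (LFV) decays of the $Z$ and Higgs ($H$) bosons can be in the scotogenic model, for any complex Yukawa matrix that fits the neutrino data. We work at 1-loop level, with perturbative couplings and a charged scalar of at least 100 GeV. For scalar dark matter heavier than $m_H/2$, we show that $\Br(Z\to\ell\tau)<6.7\times10^{-10}$ and $\Br(H\to\ell\tau)<1.5\times10^{-5}$, where $\ell=e,\mu$. We construct points which fit the neutrino data, satisfy the low energy LFV limits, and reach $1.1\times10^{-10}$ and $2.8\times10^{-6}$ respectively. These values are five and four orders of magnitude above the maxima reported earlier, and they fix the true maxima to within a factor of about six. We also obtain bounds for any dark matter candidate, and bounds on the $e\mu$ modes.
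\end{abstract}

\section{Introduction}

An observation of LFV among charged leptons would establish physics beyond the standard model. The scotogenic model \cite{scoto} is a simple setting in which to expect it. It has a scalar doublet $\eta$ and three Majorana fermions $N_k$, all odd under an exact $Z_2$ symmetry. These fields generate neutrino masses at 1-loop level and supply a dark matter candidate. They also induce LFV decays of charged leptons \cite{kms,tv,vy,hundi25}, and of $Z$ and $H$. For the latter, a recent study \cite{fcc} quotes the following sensitivities of the FCC-ee:
\begin{equation}
\Br(Z\to\ell\tau):7.1\times10^{-10},\quad
\Br(H\to e\tau):9.2\times10^{-5},\quad
\Br(H\to\mu\tau):8.1\times10^{-5}.
\label{fcc}
\end{equation}

The LFV decays of $Z$ and $H$ in this model were computed by Hundi \cite{hundi}. After fitting the neutrino data and imposing perturbativity and the limits on $\ell_\alpha\to\ell_\beta\gamma$, he found branching ratios of at most $\sim10^{-15}$ for $Z$ and $\sim10^{-10}$ for $H$. That analysis sets the Casas-Ibarra matrix $R$ \cite{ci} to unity. The recent effective theory study of Ref.~\cite{lmz} includes both decays and scans over real $R$. Earlier, Ref.~\cite{hrs} estimated $\Br(H\to\mu\tau)\lesssim10^{-7}\lambda_3^2$ from $\tau\to\mu\gamma$, where $\lambda_3$ is a quartic coupling. Scotogenic models with more fields are treated in Ref.~\cite{dlot}. These works leave the largest possible rates undetermined. A complex $R$ has unbounded entries, and the three $N_k$ may cancel in $\ell_\alpha\to\ell_\beta\gamma$ without cancelling in the boson decays.

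Here we treat the general case analytically, with no numerical scan. We show that small neutrino masses force any two rows of the Yukawa matrix to be nearly parallel, unless the neutrino mass loop is itself very small. This limits the cancellations, and a concavity property of the loop functions then gives the upper bounds. The first step is a quantitative form of a known fact about the seesaw mechanism: three right-handed neutrinos give vanishing light masses only if the Yukawa matrix has rank one \cite{ks}. Our explicit points use the lepton number conserving structure discussed in the same references. For the general idea of bounding LFV $Z$ decays by low energy data, see Ref.~\cite{indirect}.

Sec.~2 fixes the model and our assumptions. Sec.~3 contains the branching ratios and the inequalities we need for the loop functions. We derive the upper bounds in Sec.~4, construct points close to them in Sec.~5, and summarize in Sec.~6.

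\section{Scotogenic model}

With $\phi$ the Higgs doublet and $\langle\phi^0\rangle=v=174$ GeV, the new interactions are \cite{scoto}
\begin{eqnarray}
-{\cal L}&=&h_{\alpha k}\bar L_\alpha\eta^cN_k+\tfrac12M_k\overline{N_k^c}N_k+h.c.,\nonumber\\
V&=&\mu_1^2\phi^\dagger\phi+\mu_2^2\eta^\dagger\eta+\tfrac12\lambda_1(\phi^\dagger\phi)^2+\tfrac12\lambda_2(\eta^\dagger\eta)^2+\lambda_3(\phi^\dagger\phi)(\eta^\dagger\eta)\nonumber\\
&&+\lambda_4|\phi^\dagger\eta|^2+\tfrac12\lambda_5[(\phi^\dagger\eta)^2+h.c.].
\end{eqnarray}
We write $m$ for the mass of $\eta^\pm$ and $m_{R,I}$ for those of the neutral scalars:
\begin{equation}
m^2=\mu_2^2+\lambda_3v^2,\qquad m_{R,I}^2=m_0^2\pm\lambda_5v^2,\qquad m_0^2=m^2+\lambda_4v^2.
\end{equation}
The neutrino mass matrix is $M_\nu=h\Lambda h^T=U^*m_\nu U^\dagger$. Here $U$ is the lepton mixing matrix, $m_\nu={\rm diag}(m_1,m_2,m_3)$, and $\Lambda$ is diagonal with entries
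\begin{equation}
\Lambda_k=\frac{\lambda_5v^2M_k}{16\pi^2}\int_0^\infty\frac{t\,dt}{(t+m_R^2)(t+m_I^2)(t+M_k^2)}.
\label{Lam}
\end{equation}
This is the usual loop function, with the factor $1/2$ noted in Ref.~\cite{mp}. All the $\Lambda_k$ have the same sign.

Throughout, we take the potential to be bounded from below and assume
\begin{equation}
|h_{\alpha k}|\le\sqrt{4\pi},\quad|\lambda_i|\le4\pi,\quad\mu_2^2>0,\quad m\ge100\GeV,\quad m_i\le0.06~{\rm eV}.
\label{ass}
\end{equation}
The first three conditions are those of Ref.~\cite{hundi}. The last follows from the measured mass splittings \cite{osci} and $\sum m_i<0.12$ eV \cite{planck}. We distinguish three cases.
\begin{itemize}
\item[(A)] $|\lambda_5|M_k\ge0.1$ GeV for all $k$, with either dark matter candidate.
\item[(B)] Scalar dark matter. The lightest $Z_2$-odd particle is a neutral scalar heavier than $m_H/2$, and $|m_R-m_I|\ge100$ keV. A splitting of at least this order is needed to suppress $Z$-mediated scattering on nuclei \cite{inel}.
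\item[(C)] No condition on $\lambda_5$ or $M_k$. For the Higgs decays only, we assume here that $\lambda_3v^2\ge-m^2$, which is automatic for positive $\lambda_3$.
\end{itemize}

\section{Analytic expressions for the branching ratios}

\subsection{$Z\to\ell_\alpha\ell_\beta$ and $H\to\ell_\alpha\ell_\beta$}

Fix two flavors $\alpha\ne\beta$. For any function $W(\xi)$, define
\begin{equation}
\av W=\frac1{m^2}\sum_ka_kW(\xi_k),\qquad a_k=h^*_{\alpha k}h_{\beta k},\qquad\xi_k=\frac{M_k^2}{m^2}.
\end{equation}
Note that $\sum_k|a_k|\le12\pi$. Let $\Delta=u+(1-u)\xi$. For $V=Z,H$, let $\rho_V=m_V^2/m^2$ and $\sigma_V=\rho_V(1-t^2)/4$. The loop functions are
\begin{align}
F&=\int_0^1\frac{u^2(1-u)}{\Delta}du,&
f_Z&=\int_0^13t^2dt\int_0^1\frac{u^3\,du}{\Delta-\sigma_Zu^2},\nonumber\\
G&=\int_0^1\frac{u^3}{\Delta}du,&
f_H&=\int_0^1dt\int_0^1\frac{u^2\,du}{\Delta-\sigma_Hu^2}.
\end{align}
We take the amplitudes from Ref.~\cite{hundi}, at leading order in the lepton masses. Substituting $x=1-u$ and $y=u(1+t)/2$ in the Feynman integrals given there, we get
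\begin{eqnarray}
\Br(Z\to\ell_\alpha\ell_\beta)&=&\frac{g^2}{c_W^2}\Big(s_W^2-\frac12\Big)^2\frac{m_Z^5}{12\pi\Gamma_Z}\left|\frac{\av{f_Z}}{96\pi^2}\right|^2=2.953\GeV^4\,|\av{f_Z}|^2,
\label{brz}\\
\Br(H\to\ell_\alpha\ell_\beta)&=&\frac{m_H(m_{\ell_\alpha}^2+m_{\ell_\beta}^2)}{4\pi\Gamma_Hv^2(32\pi^2)^2}\,X^2,\qquad X=|\lambda_3v^2\av{f_H}|.
\label{brh}
\end{eqnarray}
In Eq.~(\ref{brz}) we have restored a phase space factor $1/\pi$, which is absent from the formula printed in Ref.~\cite{hundi} and present in Ref.~\cite{lmz}. We use $g^2/c_W^2=4\sqrt2G_Fm_Z^2$, $s_W^2=0.2315$, $\Gamma_Z=2.4952$ GeV, $m_H=125.1$ GeV and $\Gamma_H=4.08$ MeV. The coefficient of $X^2$ is then $2.56\times10^{-6}$ for $\mu\tau$, $2.55\times10^{-6}$ for $e\tau$ and $9.02\times10^{-9}$ for $e\mu$.

\subsection{Low energy processes}

The dipole and non-dipole form factors of the photon are $A_D=\av F/(32\pi^2)$ and $A_{ND}=\av G/(96\pi^2)$ \cite{tv}. The $Z$ and Higgs penguins are suppressed by light fermion masses and can be neglected. The radiative decays obey \cite{kms,tv}
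\begin{equation}
\Br(\ell_\alpha\to\ell_\beta\gamma)=\frac{3\alpha_{\rm em}}{64\pi G_F^2}|\av F|^2\,\Br(\ell_\alpha\to\ell_\beta\nu\bar\nu).
\end{equation}
The limits on $\tau\to\mu\gamma$, $\tau\to e\gamma$ and $\mu\to e\gamma$ are $4.2\times10^{-8}$, $3.3\times10^{-8}$ and $1.5\times10^{-13}$ \cite{rad}. In units of GeV$^{-2}$, they give
\begin{equation}
|\av F|_{\mu\tau}<D\equiv5.5\times10^{-7},\quad|\av F|_{e\tau}<4.81\times10^{-7},\quad|\av F|_{e\mu}<4.4\times10^{-10}.
\label{Flim}
\end{equation}

To bound $\av G$ we use processes with quarks, since they have no box diagrams. Isospin relates the $\rho^0$ matrix element of the electromagnetic current to the $\rho^-$ matrix element of the weak current, with a factor $1/\sqrt2$. For a narrow $\rho$, the triangle inequality for the spin-summed amplitude then gives
\begin{equation}
\Big|\sqrt{\Br(\tau\to\ell\rho^0)}-C|A_{ND}|\Big|\le C\sqrt{\frac{2+x}{x(1+2x)}}\,|A_D|,\quad
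C=\frac{e^2\sqrt{\Br(\tau\to\nu\rho)}}{2G_F|V_{ud}|}.
\label{rho}
\end{equation}
Here $x=m_\rho^2/m_\tau^2=0.19$ and $\Br(\tau\to\nu\rho)=0.25$. For both flavors, $\Br(\tau\to\ell\rho^0)<2.2\times10^{-8}$ \cite{belle}.

The rate of $\mu\to e$ conversion in gold is $4e^4m_\mu^5V_p^2|A_{ND}-0.8A_D|^2$, with $V_p=0.0974$, and the capture rate is $8.6\times10^{-18}$ GeV \cite{kko}. Their ratio is below $7\times10^{-13}$ \cite{sindrum}. Together with Eq.~(\ref{Flim}), these two limits give
\begin{equation}
|\av G|_{\ell\tau}<7.5\times10^{-5}\GeV^{-2},\qquad|\av G|_{e\mu}<4\times10^{-8}\GeV^{-2}.
\label{Glim}
\end{equation}
These numbers carry the usual hadronic and nuclear uncertainties. They do not enter our bounds on the $\tau$ modes in cases (A) and (B).

\subsection{Properties of the loop functions}

The definitions give $0<F\le1/6$ and
\begin{equation}
F=\frac{1-6\xi+3\xi^2+2\xi^3-6\xi^2\ln\xi}{6(1-\xi)^4},\qquad G=\frac13-\xi F.
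\end{equation}
Table 1 lists the values used below.

\begin{table}[h]
\centering
\begin{tabular}{|c|cc||c|cc|}\hline
$\xi$&$F$&$G$&$\xi$&$F$&$G$\\\hline
0&1/6&1/3&9&0.023606&0.12088\\
1&1/12&1/4&25&0.010502&0.07079\\
2&0.060745&0.211844&49&$5.8443\times10^{-3}$&0.04696\\
3&0.048697&0.187242&400&$8.0704\times10^{-4}$&0.010519\\
4&0.040979&0.169418&2300&$1.4381\times10^{-4}$&$2.5734\times10^{-3}$\\\hline
\end{tabular}
\caption{Values of the photon loop functions.}
\end{table}

For $\rho_V=0$ we have $f_Z=G$ and $f_H=F+G$. To control the dependence on $\rho_V$, we integrate by parts, using $\frac{d}{du}\frac{1-u}{\Delta}=-\frac1{\Delta^2}$. All integrals over $u$ run from 0 to 1.
\begin{equation}
K_Z\equiv\int\frac{u^5du}{\Delta^2}=5\int\frac{u^4(1-u)}\Delta du\le5F,\quad
K_H\equiv\int\frac{u^4du}{\Delta^2}=4\int\frac{u^3(1-u)}\Delta du\le4F.
\end{equation}
Since $\Delta\ge u$, we have $(1-\rho_V/4)\Delta\le\Delta-\sigma_Vu^2\le\Delta$. The averages of $\sigma_Z$ and $\sigma_H$ over $t$ are $\rho_Z/10$ and $\rho_H/6$. For $m\ge100$ GeV it follows that
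\begin{align}
0\le f_Z-G&\le\gamma_ZK_Z\le0.53F,&\gamma_Z&=\frac{\rho_Z}{10(1-\rho_Z/4)},\label{fz}\\
\frac{\rho_H}6K_H\le f_H-F-G&\le\gamma_HK_H\le1.72F,&\gamma_H&=\frac{\rho_H}{6(1-\rho_H/4)}.\label{fh}
\end{align}

Next let $\theta=u/\Delta$. For $\xi>0$ it rises from 0 to 1 and obeys $u(1-u)\theta'=\theta(1-\theta)$. Each of $F$, $G$, $K_Z$, $K_H$ and $L\equiv\int\theta\,du$ is the integral of a polynomial times $\theta$. One integration by parts gives
\begin{align}
G-2F&=\int u\,\theta(1-\theta)\,du\ge0,\label{i1}\\
K_H-2F&=\int u(1-u)\,\theta(1-\theta)\,du\in[0,\tfrac1{24}],\label{i2}\\
K_Z-\tfrac12(F+G)&=\tfrac14\int u(1+u-4u^2)\,\theta(1-\theta)\,du\in[-0.0182,\,0.0078],\label{i3}\\
\tfrac3{16}L-F&=\tfrac1{48}\int(1-u)(1-4u)^2\,\theta'\,du\ge0.\label{i4}
\end{align}
The ranges follow from $0\le\theta(1-\theta)\le1/4$. In Eq.~(\ref{i3}), the positive and negative parts of the polynomial integrate to $0.1244$ and $-0.2911$. The Cauchy-Schwarz inequality, applied to Eq.~(\ref{i1}), gives
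\begin{equation}
(G-2F)^2\le\int u(1-u)\theta\,du\int u^2(1-\theta)\theta'\,du\le\frac F2.
\label{cs}
\end{equation}

Finally, $G$ is a concave function of $F$. Differentiating both with respect to $\xi$ shows that $dG/dF$ is the mean of $s=u/(1-u)$ with the weight $u^2du/(s+\xi)^2$. Raising $\xi$ multiplies this weight by an increasing function of $s$. So $dG/dF$ is positive and grows with $\xi$, while $F$ falls, which proves concavity.

Since $G\to0$ as $F\to0$, the tangent at any point $\xi_0$ gives $G\le\kappa+qF$ with $\kappa,q\ge0$ and equality at $\xi_0$. Therefore, for weights $\omega_k\ge0$ with $\sum\omega_k\le12\pi$ and $\sum\omega_kF(\xi_k)\le d$,
\begin{equation}
\sum_k\omega_kG(\xi_k)\le12\pi\kappa+qd\le G(\xi_0)\max\Big(12\pi,\frac d{F(\xi_0)}\Big).
\label{jensen}
\end{equation}
The function $G-2F$ is also concave in $F$, so it lies below the extension of any of its chords. We use the chord through $\xi=1,2$ for $2\le\xi\le3$, and the chord through $\xi=2,3$ elsewhere. Table 1 then gives
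\begin{equation}
0\le G-2F\le0.095.
\label{g2f}
\end{equation}

\section{Upper bounds}

The room for cancellations among the $N_k$ is measured by
\begin{equation}
\epsilon=\max_im_i\cdot\max_k\frac{F(\xi_k)}{m^2|\Lambda_k|}.
\end{equation}
Since $(t+m_R^2)(t+m_I^2)\le(t+m_0^2)^2$, the integral in Eq.~(\ref{Lam}) is at least
\begin{equation}
\int_0^1\frac{u\,du}{um_0^2+(1-u)M_k^2}\ge\frac{L(\xi_k)}{\max(m^2,m_0^2)}.
\label{Llow}
\end{equation}
Eq.~(\ref{i4}) now gives
\begin{equation}
\epsilon\le\frac{3\pi^2\,(0.06~{\rm eV})}{|\lambda_5|v^2\min_kM_k}\max\Big(1,\frac{m_0^2}{m^2}\Big).
\end{equation}
In case (A) we use $m_0^2\le m^2+4\pi v^2$. In case (B) we have $M_k\ge62.5$ GeV, $|\lambda_5|v^2\ge62.5\GeV\times100$ keV and $m_0^2\le m^2+|\lambda_5|v^2$. Hence
\begin{equation}
{\rm(A)}:\ \epsilon\le2.3\times10^{-11}\GeV^{-2},\qquad{\rm(B)}:\ \epsilon\le4.6\times10^{-9}\GeV^{-2}.
\label{eps}
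\end{equation}

We now show that the rows $h_\alpha$ and $h_\beta$ are nearly parallel. Require the three numbers $x_k=n_\alpha h_{\alpha k}+n_\beta h_{\beta k}$ to be real. These are three real linear conditions on the four real components of $(n_\alpha,n_\beta)$, so a solution of unit norm exists. For this solution,
\begin{equation}
\sum_k|\Lambda_k|\,|x_k|^2=\Big|\sum_k\Lambda_kx_k^2\Big|=|n^TM_\nu n|\le\max_im_i.
\end{equation}
In terms of the inner product $(x,x')=\sum_kx_k^*x'_kF(\xi_k)/m^2$, this implies $(x,x)\le\epsilon$. So the $2\times2$ Gram matrix $S$ of the two rows has an eigenvalue of at most $\epsilon$, and $\det S\le\epsilon\,{\rm tr}\,S$.

The branching ratios are symmetric in $\alpha,\beta$, so we may take $S_{\alpha\alpha}\ge S_{\beta\beta}$. Write $h_\beta=c\,h_\alpha+r$ with $(h_\alpha,r)=0$. Then
\begin{equation}
c=\frac{\av F}{S_{\alpha\alpha}},\qquad|c|\le1,\qquad(r,r)=\frac{\det S}{S_{\alpha\alpha}}\le2\epsilon.
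\end{equation}
The weights $\omega_k=|c|\,|h_{\alpha k}|^2$ satisfy $\sum\omega_k\le12\pi$ and $\sum\omega_kF(\xi_k)=m^2|\av F|$.

Let $W\ge0$ obey $|W-qF|\le b\sqrt F$ for some constants $q,b$. In the part of $\av W$ which contains $r$, we may replace $W$ by $W-qF$, because $(h_\alpha,r)=0$. The Cauchy-Schwarz inequality then gives our main inequality,
\begin{equation}
|\av W|\le\frac1{m^2}\sum_k\omega_kW(\xi_k)+\frac bm\sqrt{24\pi\epsilon}.
\label{main}
\end{equation}
From Eqs.~(\ref{fz}), (\ref{fh}), (\ref{cs}) and $F\le\sqrt{F/6}$, we may use the following constants.
\begin{equation}
\begin{array}{c|cccc}
W&f_Z-G&f_Z&f_H-F-G&f_H\\\hline
q&0.265&2.265&0.86&3.86\\
b&0.109&0.816&0.352&1.06
\end{array}
\end{equation}
The bounds derived in the next two subsections are collected in Table 2.

\begin{table}[h]
\centering
\begin{tabular}{|c|ccc|c|}\hline
mode&case (A)&case (B)&case (C)&reached in (A) and (B)\\\hline
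$Z\to\ell\tau$&$3.3\times10^{-10}$&$6.7\times10^{-10}$&$2.4\times10^{-8}$&$1.1\times10^{-10}$\\
$H\to\ell\tau$&$1.1\times10^{-5}$&$1.5\times10^{-5}$&$4.7\times10^{-5}$&$2.8\times10^{-6}$\\
$Z\to e\mu$&$1.4\times10^{-12}$&$1.4\times10^{-12}$&$4.3\times10^{-10}$&\\
$H\to e\mu$&$1.9\times10^{-10}$&$1.9\times10^{-10}$&$1.7\times10^{-7}$&\\\hline
\end{tabular}
\caption{Upper bounds on the branching ratios, for either neutrino mass ordering and any $R$. The last column is obtained in Sec.~5.1.}
\end{table}

\subsection{$Z\to\ell_\alpha\ell_\beta$}

Take $\xi_0=2300$ and $d=Dm^2$ in Eq.~(\ref{jensen}). For $m\ge100$ GeV we have $d>12\pi F(\xi_0)$, so
\begin{equation}
\frac1{m^2}\sum_k\omega_kG(\xi_k)\le\frac{G(\xi_0)}{F(\xi_0)}D\le17.9\,D.
\label{179}
\end{equation}
Eqs.~(\ref{fz}) and (\ref{main}) give
\begin{equation}
|\av{f_Z}|\le18.43\,D+7.1\,\frac{\sqrt\epsilon}m.
\end{equation}
The right side is at most $1.05\times10^{-5}\GeV^{-2}$ in case (A) and $1.50\times10^{-5}\GeV^{-2}$ in case (B). With Eq.~(\ref{brz}), these are the first two entries of Table 2.

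For the $e\mu$ mode we apply Eq.~(\ref{main}) to $f_Z-G$ and use Eq.~(\ref{Glim}). In both cases,
\begin{equation}
|\av{f_Z}|\le|\av G|+0.53|\av F|+0.95\frac{\sqrt\epsilon}m\le6.85\times10^{-7}\GeV^{-2}.
\end{equation}

In case (C), $\epsilon$ can be large, and we instead expand $f_Z$ one order further:
\begin{equation}
0\le f_Z-G-\frac{\rho_Z}{10}K_Z=\int3t^2dt\int\frac{\sigma_Z^2u^7\,du}{\Delta^2(\Delta-\sigma_Zu^2)}\le\frac{\rho_Z^2}{350(1-\rho_Z/4)}.
\end{equation}
Here we used $\Delta\ge u$, and that $\sigma_Z^2$ averages to $\rho_Z^2/70$. Combining this with Eq.~(\ref{i3}) gives, for every $\xi$,
\begin{equation}
\Big|f_Z-G-\frac{\rho_Z}{20}(F+G)\Big|\le0.00315.
\label{zrem}
\end{equation}
Whatever cancellations occur, we therefore have
\begin{equation}
|\av{f_Z}|\le|\av G|+0.0416\,|\av F+\av G|+1.19\times10^{-5}\GeV^{-2}.
\end{equation}
By Eqs.~(\ref{Flim}) and (\ref{Glim}), this is below $9.01\times10^{-5}\GeV^{-2}$ for $\ell\tau$ and $1.20\times10^{-5}\GeV^{-2}$ for $e\mu$.

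\subsection{$H\to\ell_\alpha\ell_\beta$}

Suppose first that $|\lambda_3|v^2\le m^2$, which for $\lambda_3>0$ follows from $\mu_2^2>0$. Together with $|\lambda_3|\le4\pi$, this gives
\begin{equation}
|\lambda_3|v^2D\le0.2093,\qquad|\lambda_3|v^2/m\le617\GeV,\qquad\gamma_H|\lambda_3|v^2\le4285\GeV^2.
\end{equation}
We use $f_H\le G+(1+4\gamma_H)F$ in Eq.~(\ref{main}), and Eq.~(\ref{jensen}) with $\xi_0=49$. Since $0.2093<12\pi F(49)$,
\begin{equation}
X\le12\pi G(49)+0.2093+0.0095+(5690\GeV)\sqrt\epsilon\le1.99+(5690\GeV)\sqrt\epsilon.
\label{xab}
\end{equation}
If instead $\lambda_3v^2<-m^2$, boundedness of the potential requires $|\lambda_3|\le\sqrt{\lambda_1\lambda_2}<1.81$, where $\lambda_1=m_H^2/(2v^2)$. By Eqs.~(\ref{fh}) and (\ref{179}), the first term of Eq.~(\ref{main}) then contributes less than 0.63 to $X$, and $|\lambda_3|v^2/m<550$ GeV. So Eq.~(\ref{xab}) holds here too. It gives $X\le2.02$ in case (A) and $X\le2.38$ in case (B).

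For the $e\mu$ mode we apply Eq.~(\ref{main}) to $f_H-F-G$. In both cases,
\begin{equation}
X\le4\pi v^2\big(|\av G|+2.72|\av F|\big)+(1890\GeV)\sqrt\epsilon\le0.144.
\end{equation}

In case (C), Eqs.~(\ref{fh}), (\ref{i2}) and (\ref{g2f}) give
\begin{equation}
-0.056\le-\frac13\Big(\gamma_H-\frac{\rho_H}6\Big)\le f_H-(3+2\gamma_H)F\le0.095+\frac{\gamma_H}{24}.
\end{equation}
Hence, for all three modes,
\begin{equation}
X\le\min\Big(1,\frac{4\pi v^2}{m^2}\Big)\Big[12\pi\Big(0.095+\frac{\gamma_H}{24}\Big)+(3+2\gamma_H)Dm^2\Big].
\end{equation}
The square bracket is convex in $m^2$. It equals 4.276 at $m=100$ GeV and 4.223 at $m^2=4\pi v^2$. For larger $m$ the right side decreases. Thus $X\le4.28$, which completes the bounds in Table 2.

\section{Points with large branching ratios}

\subsection{Scalar dark matter}

We let one Dirac pair of the $N_k$ couple strongly to $\tau$ and to one light flavor $\ell$, which can be $e$ or $\mu$. Take $M_k=M$ for all $k$, so that $\Lambda$ is a number, and choose
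\begin{equation}
\mu_2=90\GeV,\qquad\lambda_5=-\lambda_4=\frac{\lambda_3}2=\frac{m^2-\mu_2^2}{2v^2}.
\end{equation}
Then $m_R=m$ and $m_I=90$ GeV, and the potential is bounded from below for any $\lambda_2>0$. The three columns of $h$ are
\begin{equation}
h=\Big(\frac{y+z}{\sqrt2},\ \frac{i(y-z)}{\sqrt2},\ w\Big),\qquad hh^T=yz^T+zy^T+ww^T.
\label{h}
\end{equation}
The vector $y$ is real, with $y_\ell=-0.3\,y_\tau$ and a vanishing component for the other light flavor.

We first fit the neutrino data. We take normal ordering and the best fit values \cite{osci} $s_{12}^2=0.318$, $s_{13}^2=0.022$, $s_{23}^2=0.574$, $m_2^2-m_1^2=7.5\times10^{-5}$ eV$^2$ and $m_3^2-m_1^2=2.55\times10^{-3}$ eV$^2$. We set $\delta_{CP}=\pi$, which the fit allows. Let $U_0$ be the resulting real matrix in the standard parametrization, and choose the Majorana phases so that $U=U_0\,{\rm diag}(i,1,1)$. The vector $n=U_0^Ty/y_\tau$ is
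\begin{equation}
\ell=\mu:\ n=(0.590,-0.752,0.421),\qquad\ell=e:\ n=(0.262,-0.738,0.690).
\end{equation}
Put $p=m_\nu^{-1/2}U^Ty$ and fix $m_1$ by
\begin{equation}
\frac{p^Tp}{y_\tau^2}=-\frac{n_1^2}{m_1}+\frac{n_2^2}{m_2}+\frac{n_3^2}{m_3}=0.
\end{equation}
This expression changes sign between $m_1=6$ and 7 meV for $\ell=\mu$, and between 0.9 and 1 meV for $\ell=e$. So a root exists in each case, with $\sum m_i<0.07$ eV.

At the root, the real and imaginary parts of $p$ are orthogonal and of equal length. If $\hat p$ is a real unit vector orthogonal to both, then $(pp^\dagger+p^*p^T)/|p|^2+\hat p\hat p^T$ is the unit matrix. Since $y=U^*\sqrt{m_\nu}\,p$, the choice
\begin{equation}
z=\frac{U^*\sqrt{m_\nu}\,p^*}{\Lambda|p|^2},\qquad w=\frac{U^*\sqrt{m_\nu}\,\hat p}{\sqrt\Lambda}
\end{equation}
gives $\Lambda hh^T=U^*m_\nu U^\dagger$ exactly, for any $y_\tau$.

Table 3 lists four points, all of which belong to both cases (A) and (B). At each of them Eq.~(\ref{Llow}) gives $\Lambda>0.01$ GeV. Hence $|y||z|$ and $|w|^2$ are at most $m_3/\Lambda<6\times10^{-9}$. Every process which changes the other light flavor is therefore negligible, including $\mu\to e\gamma$, $\mu\to3e$ and $\mu\to e$ conversion. This hierarchy is protected by symmetry, since total lepton number and the number of that flavor are both conserved for $z=w=0$.

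For the pair $\ell\tau$ we have $|\av W|=0.3\,y_\tau^2W(\xi)/m^2$. The branching ratios in Table 3 follow from $f_Z\ge G$ and $f_H\ge F+G$.

\begin{table}[h]
\centering
\begin{tabular}{|c|cccc|}\hline
&P1&P2&P3&P4\\\hline
$m$ (GeV)&100&100&620&300\\
$M$ (GeV)&2000&500&1860&600\\
$y_\tau^2$&19.5&1.5&25&3.5\\
$\max|h_{\alpha k}|$&3.12&0.87&3.54&1.32\\
$\lambda_3$&0.063&0.063&12.4&2.7\\\hline
$|\av F|$ ($10^{-7}$ GeV$^{-2}$)&4.72&4.73&4.61&4.78\\
$|\av G|$ ($10^{-6}$ GeV$^{-2}$)&6.15&3.19&2.36&1.98\\
$e^2|B|$ ($10^{-9}$ GeV$^{-2}$)&7.9&0.64&11.0&1.7\\\hline
$\Br(Z\to\ell\tau)\ge$&$1.1\times10^{-10}$&$2.9\times10^{-11}$&$1.6\times10^{-11}$&$1.1\times10^{-11}$\\
$\Br(H\to\ell\tau)\ge$&$4.0\times10^{-10}$&$1.2\times10^{-10}$&$2.8\times10^{-6}$&$1.0\times10^{-7}$\\\hline
\end{tabular}
\caption{Points which fit the neutrino data and satisfy the low energy LFV limits. Each can be used with $\ell=e$ or with $\ell=\mu$.}
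\end{table}

All four points satisfy Eq.~(\ref{Flim}). Three-body decays need a separate check, since box diagrams grow as $h^4$. Adding all interference terms in the formula of Ref.~\cite{tv} constructively gives
\begin{eqnarray}
\frac{\Br(\tau\to3\ell)}{\Br(\tau\to\ell\nu\bar\nu)}&\le&\frac{3e^4}{8G_F^2}\Big[|A_{ND}|^2+\Big(\frac{16}3\ln\frac{m_\tau}{m_\ell}-\frac{22}3\Big)|A_D|^2+\frac{|B|^2}6\nonumber\\
&&\qquad+4|A_{ND}A_D|+\frac23|A_{ND}B|+\frac43|A_DB|\Big].
\label{three}
\end{eqnarray}
The part of the box coefficient $B$ with Majorana mass insertions is proportional to entries of $hh^T=M_\nu/\Lambda$ and is negligible. The rest is \cite{tv}
\begin{equation}
e^2|B|=\frac{\big|\sum_{j,k}|h_{\ell j}|^2a_kI(\xi_j,\xi_k)\big|}{32\pi^2m^2},\qquad
I(\xi,\xi')=\int_0^\infty\frac{t^2\,dt}{(t+1)^2(t+\xi)(t+\xi')},
\label{box}
\end{equation}
with $I(\xi,\xi)=(\xi^2-1-2\xi\ln\xi)/(\xi-1)^3$.

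The largest entries of Table 3 give $\Br(\tau\to3\ell)<1.4\times10^{-8}$. The limits are $1.9\times10^{-8}$ for $3\mu$ and $2.5\times10^{-8}$ for $3e$ \cite{belle2}. For $\ell'\ne\ell$, the decay $\tau\to\ell\ell'\bar\ell'$ has a negligible box contribution. Its rate \cite{br} is smaller, term by term, than Eq.~(\ref{three}) with $B=0$ and $m_\ell=m_e$, so its branching ratio is below $10^{-9}$. Eq.~(\ref{rho}) likewise gives $\Br(\tau\to\ell\rho^0)<10^{-9}$. Both are far below the limits.

As in Ref.~\cite{hundi}, we have not fitted flavor conserving observables or the relic density. Our choice of scalar couplings does make the 1-loop scalar contribution to the $T$ parameter and the tree level $H\eta_I\eta_I$ coupling vanish. We estimate the shift of the muon anomalous magnetic moment to be $10^{-11}$ in size, and the relative shift of the $Z\tau\tau$ coupling to be at most $2\times10^{-4}$. At P3 and P4 the rate of $H\to\gamma\gamma$ is reduced by about 10\%. At P3 the corrections to leptonic $\tau$ decays are of order $10^{-3}$, which is comparable to the experimental errors. P1 and P3 lie near the perturbativity limits, where higher orders can be sizable. P2 and P4 show that most of the enhancement survives at moderate couplings.

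\subsection{A very light right-handed neutrino}

The weaker bound on $Z\to\mu\tau$ in case (C) cannot be improved much with neutrino and LFV data alone. To see this, keep the scalar sector of P1 and the form of $h$ in Eq.~(\ref{h}). Take $M_1=M_2=m$, $M_3\ll m$ and
\begin{equation}
y=\sqrt{24}\,(0,\ 0.2,\ 1),\qquad w=e^{i\varphi}\sqrt{12}\,(0,\ 1,\ -0.2025).
\end{equation}
With $U_0$ as above, the Majorana phases can be chosen continuously so that $(M_\nu)_{ee}=0$ for $m_1$ between 2.54 and 6.82 meV. The pair $(|M_\nu|_{e\mu},|M_\nu|_{e\tau})$ equals $(9.2,0.9)$ meV at the lower end and $(0.4,11.2)$ meV at the upper end. At some point in between, after rephasing the leptons, $(M_\nu)_{e\mu}=0.2\,(M_\nu)_{e\tau}$.

Let $n'=(0,1,-0.2)$. Then $n'^TM_\nu n'\ne0$, since $\det M_\nu\ne0$. We fix $\varphi$ and $M_3$ by $\Lambda_3(n'^Tw)^2=n'^TM_\nu n'$, which puts $M_3$ in the eV range. The symmetric form $M_\nu-\Lambda_3ww^T$ now vanishes on the plane orthogonal to $y$. It therefore equals $\Lambda_1(yz^T+zy^T)$ for some $z$, which is again negligibly small. So the neutrino data are fitted.

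At this point $\av F=-5\times10^{-7}\GeV^{-2}$ and $\av G=3.9\times10^{-5}\GeV^{-2}$. With $I(0,0)=1$, $I(0,1)=1/2$ and $I(1,1)=1/3$, the sum in Eq.~(\ref{box}) is $0.0096$. Hence $\Br(\tau\to3\mu)<1.3\times10^{-8}$, while $\Br(\tau\to\mu e\bar e)$ and $\Br(\tau\to\mu\rho^0)$ are below $9\times10^{-9}$. All of these satisfy the limits. Yet Eq.~(\ref{zrem}), with $\sum|a_k|=7.23$, gives
\begin{equation}
\Br(Z\to\mu\tau)\ge4.3\times10^{-9},
\end{equation}
which is within a factor of six of the bound. This point is not realistic. Among other problems, it shifts the muon anomalous magnetic moment by about $-1.5\times10^{-8}$. It only shows that a much stronger bound in case (C) would need further data.

\subsection{Comparison with earlier results}

P1 and P3 exceed the maxima of Ref.~\cite{hundi} by factors of about $10^5$ and $3\times10^4$. They do so under the same perturbativity limits and a larger set of LFV constraints. The reason is that, for $R=1$, the three flavor transitions have comparable amplitudes, so $\mu\to e\gamma$ suppresses all of them. Eq.~(\ref{h}) removes this link.

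Scans over real $R$, such as those of Refs.~\cite{vy,lmz}, do not contain these points. For real $R$ one has $\sum_k|\Lambda_k||h_{\alpha k}|^2\le\max_im_i$, and hence $|\av F|\le\epsilon$. In cases (A) and (B) this is less than 1\% of $D$.

At $\lambda_3=4\pi$, the estimate of Ref.~\cite{hrs} is $1.6\times10^{-5}$, close to our bounds in cases (A) and (B). Our results add that cancellations can raise it by at most a factor of three under the assumptions of case (C), and that a value within a factor of six of it survives the neutrino fit and the other LFV limits.

\section{Conclusions}

We have bounded the 1-loop LFV decays of $Z$ and $H$ in the scotogenic model for arbitrary complex Yukawa couplings, under the assumptions of Eq.~(\ref{ass}). With scalar dark matter, case (B), the largest branching ratios allowed by the neutrino and LFV data satisfy
\begin{eqnarray}
1.1\times10^{-10}&\le&\max\Br(Z\to\ell\tau)\ \le\ 6.7\times10^{-10},\nonumber\\
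2.8\times10^{-6}&\le&\max\Br(H\to\ell\tau)\ \le\ 1.5\times10^{-5}.
\end{eqnarray}
For $|\lambda_5|M_k\ge0.1$ GeV, the upper ends drop to $3.3\times10^{-10}$ and $1.1\times10^{-5}$.

These rates are far larger than those found before, but they stay below the FCC-ee sensitivities of Eq.~(\ref{fcc}), narrowly so for the $Z$. A signal of $Z\to\ell\tau$ at $10^{-9}$ or above would exclude cases (A) and (B). A signal of $H\to\ell\tau$ at the FCC-ee would exclude case (C) as well. We have not shown that the bounds on the $e\mu$ modes are close to the true maxima. It also remains open whether fermionic dark matter with a very small $\lambda_5$ allows $\Br(Z\to\ell\tau)>10^{-9}$ once flavor conserving data are included.

\begin{thebibliography}{99}
\bibitem{scoto} E.~Ma, Phys. Rev. D 73 (2006) 077301; Z.~Tao, Phys. Rev. D 54 (1996) 5693.
\bibitem{kms} J.~Kubo, E.~Ma and D.~Suematsu, Phys. Lett. B 642 (2006) 18.
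\bibitem{tv} T.~Toma and A.~Vicente, JHEP 01 (2014) 160, arXiv:1312.2840.
\bibitem{vy} A.~Vicente and C.~E.~Yaguna, JHEP 02 (2015) 144, arXiv:1412.2545.
\bibitem{hundi25} R.~S.~Hundi, arXiv:2502.04733.
\bibitem{fcc} L.~Allwicher et al., arXiv:2610.27057.
\bibitem{hundi} R.~S.~Hundi, arXiv:2201.03779.
\bibitem{ci} J.~A.~Casas and A.~Ibarra, Nucl. Phys. B 618 (2001) 171.
\bibitem{lmz} Y.~Liao, X.-D.~Ma and D.~Zhang, arXiv:2612.33051.
\bibitem{hrs} J.~Herrero-Garc\'ia, N.~Rius and A.~Santamaria, arXiv:1605.06091. We use the estimate as quoted in Ref.~\cite{hundi}.
\bibitem{dlot} A.~Darricau et al., arXiv:2506.23383.
\bibitem{ks} J.~Kersten and A.~Yu.~Smirnov, arXiv:0705.3221, and references therein; K.~Moffat, S.~Pascoli and C.~Weiland, arXiv:1712.07611.
\bibitem{indirect} S.~Nussinov, R.~D.~Peccei and X.~M.~Zhang, Phys. Rev. D 63 (2001) 016003; L.~Calibbi, X.~Marcano and J.~Roy, Eur. Phys. J. C 81 (2021) 1054.
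\bibitem{mp} A.~Merle and M.~Platscher, JHEP 11 (2015) 148.
\bibitem{osci} P.~F.~de Salas et al., JHEP 02 (2021) 071.
\bibitem{planck} Planck Collaboration, Astron. Astrophys. 641 (2020) A6.
\bibitem{inel} D.~Tucker-Smith and N.~Weiner, Phys. Rev. D 64 (2001) 043502; R.~Barbieri, L.~J.~Hall and V.~S.~Rychkov, Phys. Rev. D 74 (2006) 015007.
\bibitem{rad} Belle Collaboration, JHEP 10 (2021) 019; BaBar Collaboration, Phys. Rev. Lett. 104 (2010) 021802; MEG II Collaboration, arXiv:2504.15711.
\bibitem{belle} Belle Collaboration, arXiv:2301.03768.
\bibitem{kko} R.~Kitano, M.~Koike and Y.~Okada, Phys. Rev. D 66 (2002) 096002.
\bibitem{sindrum} SINDRUM II Collaboration, Eur. Phys. J. C 47 (2006) 337.
\bibitem{belle2} Belle II Collaboration, arXiv:2405.07386 and arXiv:2507.18236.
\bibitem{br} A.~Brignole and A.~Rossi, Nucl. Phys. B 701 (2004) 3.
\end{thebibliography}

\end{document}
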